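\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Gr}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\title{The topological conjugacy problem for Toeplitz subshifts with stable holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce a conjugacy invariant class of Toeplitz subshifts, those with stable holes, and prove that topological conjugacy on this class is hyperfinite over every finitely generated virtually nilpotent group. Over $\Z$, the class contains the Toeplitz subshifts with separated holes, those with growing blocks and the generalized Oxtoby subshifts. It also contains subshifts conjugate to none of these. This extends theorems of Kaya and of Deka and Peng. Over an arbitrary finitely generated residually finite group, we show that the relation is measure-hyperfinite if and only if the group is amenable.
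\end{abstract}
\maketitle

\section{Introduction}

The subshifts over a countable group form a standard Borel space, on which topological conjugacy is a countable Borel equivalence relation. The difficulty of classifying a given family of subshifts can therefore be measured by Borel reducibility. For the family of all $\Z$-subshifts it is as large as possible: conjugacy is then a universal countable Borel equivalence relation, by a theorem of Clemens \cite{Cl}. For minimal subshifts, Gao, Jackson and Seward \cite{GJS} showed that conjugacy is not smooth, and Thomas \cite{Th} showed the same for Toeplitz subshifts.

Sabok and Tsankov \cite[Question 1.3]{ST} asked whether conjugacy of Toeplitz subshifts is hyperfinite over $\Z$ and, more generally, over residually finite amenable groups. They proved that it is not hyperfinite over non-amenable residually finite groups, and that it is amenable for $\Z$-subshifts with separated holes. Kaya \cite{Ka} obtained hyperfiniteness for $\Z$-subshifts with separated holes, and then for those with growing blocks. Hyperfiniteness has since been proved for a class enlarging Kaya's by Yu \cite{Yu}, for generalized Oxtoby subshifts by Deka and Peng \cite{DP}, for Toeplitz subshifts of rank two by Gao, Li, Peng and Sun \cite{GLPS}, and for minimal subshifts of finite topological rank by Li and Peng \cite{LP}. All of these hyperfiniteness results concern the group $\Z$.

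We extend Kaya's theorem in two directions, weakening the condition on the holes and allowing other groups. Let $G$ be an infinite finitely generated group. Write $B_r$ for the ball of radius $r$ about the identity in a left-invariant word metric $d$, and $N_n$ for the intersection of all subgroups of index at most $n$. For a configuration $x$ on $G$, put
\[
\Hol_n(x)=\{g\in G: x \text{ is not constant on } N_ng\},\qquad \Hol(x)=\bigcap_{n\geq 1}\Hol_n(x).
\]
The elements of these sets are the \emph{$n$-holes} and the \emph{holes} of $x$. A configuration is \emph{Toeplitz} if it has no holes, and its orbit closure is then a \emph{Toeplitz subshift}. We say that a Toeplitz subshift $X$ has \emph{stable holes} if it satisfies the following two conditions.
\begin{itemize}
\item[(S1)] There is $s$ such that for every $r$ there is $n$ with
\[
\Hol_n(x)\cap \Hol(x)B_r\subseteq \Hol(x)B_s\quad\text{for all }x\in X.
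\]
\item[(S2)] For every $r$ there is $c$ such that none of the sets $\Hol(x)B_r$, $x\in X$, contains a subgroup with more than $c$ elements.
\end{itemize}
Condition (S1) says that the pattern of holes around a hole is decided at a finite stage, up to a bounded error. Over $\Z^d$, condition (S2) says that no infinite arithmetic progression stays within bounded distance of the holes of a point. Over $\Z$ it always holds.

\begin{theorem}\label{thm-main}
Let $G$ be an infinite finitely generated virtually nilpotent group. Topological conjugacy of Toeplitz $G$-subshifts with stable holes is hyperfinite. More precisely, it is Borel bireducible with $E_0$.
\end{theorem}

For $G=\Z$, this contains the theorems of Kaya and of Deka and Peng, for all alphabets and period structures at once. It also covers subshifts of infinite rank which are not conjugate to any subshift in their classes (Proposition \ref{prop-example}). We do not claim that it contains the results of \cite{Yu} or \cite{LP}. For $G=\Z^2$ it appears to be new even for separated holes.

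For general groups we determine exactly when the conclusion holds modulo null sets.

\begin{theorem}\label{thm-amenable}
For an infinite finitely generated residually finite group $G$, the following are equivalent.
\begin{itemize}
\item[a.] $G$ is amenable.
\item[b.] Conjugacy of Toeplitz $G$-subshifts with stable holes is measure-hyperfinite.
\item[c.] Conjugacy of Toeplitz $G$-subshifts with separated holes is measure-hyperfinite.
\end{itemize}
\end{theorem}

We have not been able to remove (S1), so the question of Sabok and Tsankov for arbitrary Toeplitz $\Z$-subshifts is not settled here.

The proofs in \cite{Ka,DP} cut a sequence into blocks at canonically chosen positions between its holes. Our argument is instead a counting argument. We label each coordinate by the set of points that have a hole there, and show that under (S1) a block code can only combine coordinates with equal labels. Hence, for virtually nilpotent $G$, a suitable chain of $\ell$ short block codes can reach only polynomially many subshifts. Known results on Borel graphs of polynomial growth then apply.

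Section 2 collects background material. Section 3 compares stable holes with the earlier conditions and gives a normal form. Section 4 studies chains of conjugacies. The two theorems are proved in Section 5, and Section 6 discusses what remains open.

\section{Preliminaries}

\subsection{Borel equivalence relations}

A countable Borel equivalence relation is \emph{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. It is \emph{measure-hyperfinite} if, for each Borel probability measure, it is hyperfinite on some conull Borel set. We use the following standard facts about countable Borel equivalence relations.
\begin{itemize}
\item Hyperfiniteness passes to subrelations and restrictions, and pulls back along Borel reductions. If $F\subseteq E$, $F$ is hyperfinite and each $E$-class contains finitely many $F$-classes, then $E$ is hyperfinite \cite[Proposition 1.3]{JKL}.
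\item Subrelations of smooth relations are smooth. A hyperfinite relation that is not smooth is Borel bireducible with the relation $E_0$ of eventual equality on $2^{\N}$ \cite{DJK}.
\item Orbit relations of Borel actions of countable amenable groups are measure-hyperfinite \cite{OW}. So are increasing unions of sequences of measure-hyperfinite relations, by the Dye--Krieger theorem \cite{KM}.
\end{itemize}

The next theorem comes from the work of Bernshteyn and Yu \cite{BY} together with the union theorem of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}. It is also a special case of \cite[Theorem A]{GMRS}.

\begin{theorem}\label{thm-growth}
Let $\Gr_1\subseteq \Gr_2\subseteq\cdots$ be Borel graphs on a standard Borel space. Suppose that for each $m$ there is a polynomial $q_m$ such that every ball of radius $\ell$ in $\Gr_m$ has at most $q_m(\ell)$ elements. Then the connectedness relation of $\bigcup_m\Gr_m$ is hyperfinite.
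\end{theorem}

\subsection{Minimal subshifts and their holes}

Alphabets are finite subsets of $\N$, and $G$ acts on configurations by $(gx)(h)=x(g^{-1}h)$. The minimal subshifts over all alphabets form a Borel subset of the space $K(\N^G)$ of compact subsets of $\N^G$. Toeplitz subshifts are minimal; see \cite{CP,ST}.

A conjugacy $\pi:X\to Y$ has \emph{radius at most $r$} if $\pi(x)(g)$ is determined by $x|_{gB_r}$ and $\pi^{-1}(y)(g)$ is determined by $y|_{gB_r}$. By the Curtis--Hedlund--Lyndon theorem, every conjugacy has finite radius.

Let $X$ be minimal and let $N$ be a normal subgroup of finite index. The translates of an $N$-minimal subset of $X$ are finitely many $N$-minimal sets, and their union is $X$. Thus the sets $\overline{Nx}$ form a finite clopen partition of $X$. For $\Z$, these partitions go back to Williams \cite{Wi}. We write $P_n(x)=\overline{N_nx}$ and call these sets the \emph{$n$-parts} of $X$.

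Observe that $g\in\Hol_n(x)$ if and only if the function $y\mapsto y(g)$ is not constant on $P_n(x)$. So all points of an $n$-part $W$ have the same set of $n$-holes, which we denote by $\Hol_n(W)$. It follows that $\{x\in X:g\in\Hol_n(x)\}$ is clopen and $\{x\in X:g\in \Hol(x)\}$ is closed. The sets $\Hol_n(x)$ decrease with $n$, and $\Hol_n(gx)=g\Hol_n(x)$.

The following lemma is the analogue of \cite[Proposition 12]{Ka}.

\begin{lemma}\label{lem-holes}
Let $\pi:X\to Y$ be a conjugacy of radius at most $r$ between minimal subshifts, and let $x\in X$. Then $\pi[P_n(x)]=P_n(\pi x)$, and
\[
\Hol_n(\pi x)\subseteq \Hol_n(x)B_r,\qquad \Hol(\pi x)\subseteq\Hol(x)B_r.
\]
\end{lemma}

\begin{proof}
The equality holds because $\pi$ is an equivariant homeomorphism. If the coordinates in $gB_r$ are all constant on $P_n(x)$, then the coordinate $g$ is constant on its image. This gives the first inclusion. The second follows because $gB_r$ is finite and the sets $\Hol_n(x)$ decrease.
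\end{proof}

\subsection{The space of Toeplitz subshifts with stable holes}\label{sec-borel}

Let $\St$ be the set of Toeplitz subshifts with stable holes, and let $\St_0$ consist of those for which (S1) holds with $s=0$. We check that both are Borel.

First, a minimal subshift $X$ satisfying (S2) is Toeplitz. Indeed, if the closed set $\{x:1\in\Hol(x)\}$ had non-empty interior, then finitely many of its translates would cover $X$. We would then have $\Hol(x)B_r=G$ for some $r$, contrary to (S2). By the Baire category theorem, some point of $X$ has no holes.

Next, for fixed $s,r,n,g$, consider the set of pairs $(X,x)$ with $x\in X$ and
\[
g\in\bigl(\Hol_n(x)\cap\Hol(x)B_r\bigr)\setminus \Hol(x)B_s.
\]
It is Borel, and its section over each $X$ is a difference of compact sets, hence $\sigma$-compact. Its projection is therefore Borel by the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Ke}. This takes care of (S1). In (S2) it suffices to consider finitely generated subgroups $S$. For each of these the set $\{x\in X:S\subseteq \Hol(x)B_r\}$ is compact, so the same argument applies.

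\section{Toeplitz subshifts with stable holes}

We begin with invariance, and with a recoding that removes the error term from (S1).

\begin{lemma}\label{lem-recode}
The class $\St$ is closed under conjugacy. There is a Borel map $\St\to\St_0$ sending each subshift to a conjugate one.
\end{lemma}

\begin{proof}
Let $X\in\St$, with constant $s$ in (S1). By Lemma \ref{lem-holes}, a conjugacy of radius at most $\rho$ changes each of the sets $\Hol_n(x)$ and $\Hol(x)$ by Hausdorff distance at most $\rho$. So the image of $X$ satisfies (S2), and it satisfies (S1) with constant $s+2\rho$.

Now let $n_0$ witness (S1) for $r=2s$, and define
\[
\pi(x)(g)=\begin{cases}(g^{-1}x)|_{B_s}&\text{if } g\in\Hol_{n_0}(x),\\ x(g)&\text{otherwise,}\end{cases}
\]
where the new symbols are coded injectively by natural numbers in a fixed way. The map $\pi$ is continuous, equivariant and injective. For $n\geq n_0$ the set $\Hol_{n_0}$ is constant on each $n$-part, and hence
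\[
\Hol_n(\pi x)=\Hol_{n_0}(x)\cap\Hol_n(x)B_s,\qquad
\Hol(\pi x)=\Hol_{n_0}(x)\cap\Hol(x)B_s.
\]
Given $r$, let $n\geq n_0$ witness (S1) for $r+2s$. Suppose that $g\in\Hol_n(\pi x)\cap\Hol(\pi x)B_r$, and choose $h\in\Hol_n(x)$ with $d(g,h)\leq s$. Then $h$ is within $r+2s$ of $\Hol(x)$, and therefore within $s$ of it. So $g$ is within $2s$ of $\Hol(x)$. Since $g\in\Hol_{n_0}(x)$, it is in fact within $s$ of $\Hol(x)$, that is, $g\in\Hol(\pi x)$. Thus $\pi[X]\in\St_0$.

If we take $s$ and then $n_0$ as small as possible, the map $X\mapsto\pi[X]$ is Borel.
\end{proof}

A Toeplitz subshift has \emph{separated holes} if the least distance between distinct $n$-holes of its points tends to infinity with $n$.

For $G=\Z$ we need some more terminology. Let $H_p(x)$ be the set of $i$ such that $x$ is not constant on $i+p\Z$. The maximal intervals in its complement are the \emph{filled $p$-blocks} of $x$. A \emph{period structure} for a non-periodic Toeplitz sequence $\alpha$ is a strictly increasing sequence $(p_t)$ with $p_t\mid p_{t+1}$ and $\bigcap_tH_{p_t}(\alpha)=\emptyset$.

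Let $X$ be the orbit closure of $\alpha$. The orbit closures of $\alpha$ under the groups $p_t\Z$ shrink to $\{\alpha\}$. So for each $n$, the partition of $X$ into $p_t\Z$-minimal sets eventually refines the partition into $n$-parts. Consequently,
\[
\Hol(x)=\bigcap_tH_{p_t}(x)\quad\text{for all }x\in X.
\]

The subshift $X$ has \emph{growing blocks} \cite{Ka} with respect to $(p_t)$ if the least length of a filled $p_t$-block of $\alpha$ tends to infinity. It is a \emph{generalized Oxtoby subshift} \cite{DP} if $\alpha$ and $(p_t)$ can be chosen so that, for every interval $I=[kp_t,(k+1)p_t)$,
\begin{equation}\label{eq-oxtoby}
I\cap H_{p_{t+1}}(\alpha)\neq\emptyset\ \Longrightarrow\ I\cap H_{p_{t+1}}(\alpha)=I\cap H_{p_t}(\alpha).
\end{equation}

\begin{proposition}\label{prop-classes}
\leavevmode
\begin{itemize}
\item[a.] If the sets $\Hol(x)$, $x\in X$, have uniformly bounded diameter, then the Toeplitz subshift $X$ has stable holes. In particular, separated holes are stable.
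\item[b.] Every Toeplitz $\Z$-subshift satisfies \textup{(S2)}.
\item[c.] Toeplitz $\Z$-subshifts with growing blocks, with respect to any period structure, have stable holes. So do generalized Oxtoby subshifts.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $s$ bound the diameters. For each $r$, the closed sets
\[
\{x\in X: 1\in\Hol_n(x)\text{ and }\Hol(x)\cap(B_r\setminus B_s)\neq\emptyset\}
\]
decrease with $n$ and have empty intersection. So one of them is empty, and (S1) follows by translation. Condition (S2) holds since $|\Hol(x)B_r|\leq|B_{s+r}|$. If $X$ has separated holes, then no point has more than one hole.

(b) Suppose that $q\Z\subseteq\Hol(x)+[-r,r]$ with $q\geq1$. A Toeplitz point of $X$ has an interval of length $q+2r$ free of $n$-holes, for some $n$. Its $n$-holes are a translate of those of $x$, which is a contradiction.

(c) Suppose that $X$ has growing blocks. Let $i<j<k$, where $i$ and $k$ are holes of $x$. If $j$ were not a hole, it would lie in a filled $p_t$-block of length less than $k-i$ for all large $t$. Hence $\Hol(x)$ is an interval. Its length is less than any $p$ with $H_p(\alpha)\neq\Z$, so (a) applies.

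Now suppose that \eqref{eq-oxtoby} holds. By induction, it remains true with $p_{t+1}$ replaced by any $p_u$ with $u\geq t$. Given $r$, choose $t$ with $[-r,r]\cap H_{p_t}(\alpha)=\emptyset$. Two elements of $H_{p_t}(\alpha)$ at distance at most $r$ then lie in the same interval $[kp_t,(k+1)p_t)$. Therefore
\begin{equation}\label{eq-stable}
H_{p_t}(\alpha)\cap\bigl(H_{p_u}(\alpha)+[-r,r]\bigr)\subseteq H_{p_u}(\alpha)\quad\text{for all }u\geq t.
\end{equation}
Each $x\in X$ lies in the same $p_u\Z$-minimal set as some translate of $\alpha$, so \eqref{eq-stable} holds for $x$ too. Intersecting over $u$ gives (S1) with $s=0$ and any $n$ such that $N_n\subseteq p_t\Z$.
\end{proof}

\begin{proposition}\label{prop-example}
There is a Toeplitz $\Z$-subshift with stable holes which has infinite topological rank and is conjugate neither to a subshift with growing blocks nor to a generalized Oxtoby subshift.
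\end{proposition}

\begin{proof}
Consider first any generalized Oxtoby subshift, and put $m_t=|H_{p_t}(\alpha)\cap[0,p_t)|$. If $i$ is a hole of a point $x$, then \eqref{eq-oxtoby} shows that $x$ has at least $m_t$ holes in $(i-p_t,i+p_t)$. On the other hand, finitely many distinct holes are distinct modulo $p_t$ for large $t$. So every non-Toeplitz point has exactly $\sup_tm_t\leq\infty$ holes.

In a subshift with growing blocks, all points have finitely many holes. By Lemma \ref{lem-holes}, conjugacies preserve both finiteness and non-emptiness of $\Hol(x)$. To exclude both classes, it therefore suffices to have one point with a single hole and another with infinitely many.

By Downarowicz's realization theorem \cite{Do} (see also \cite[Section 4]{DP}), there are $\alpha$ and $(p_t)$ satisfying \eqref{eq-oxtoby} such that the orbit closure of $\alpha$ has infinitely many ergodic measures. Here $\sup_tm_t=\infty$, since $m_t/p_t\to0$ would imply unique ergodicity.

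Let $K=\varprojlim\Z/p_t\Z$. Let $H\subseteq K$ consist of the elements whose residue modulo $p_t$ lies in $H_{p_t}(\alpha)$ for every $t$. This set is closed and disjoint from $\Z$, hence nowhere dense. By the Baire category theorem, we can pick $c=(c_t)\in K$ outside $\Z\cup(H+\Z)$. Let $\beta(i)$ be the parity of the least $t$ with $i\not\equiv c_t\pmod{p_t}$. Then $\gamma=(\alpha,\beta)$ is a Toeplitz sequence over the product alphabet, and
\[
H_{p_t}(\gamma)=H_{p_t}(\alpha)\cup(c_t+p_t\Z).
\]
Since $c\notin H+\Z$, the distance between the two sets on the right tends to infinity. Hence, for each $r$ and all large $t$, \eqref{eq-stable} holds for $\gamma$. So the orbit closure $Y$ of $\gamma$ has stable holes.

Any limit point of the sequences $i\mapsto\gamma(i+c_t)$ has $0$ as its only hole. Any point of $Y$ whose first component is not Toeplitz has infinitely many holes. Finally, $Y$ factors onto the orbit closure of $\alpha$, so it has infinitely many ergodic measures. A system of finite rank has only finitely many \cite{BKMS}.
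\end{proof}

\section{Chains of conjugacies}

Let $1\leq r,n\leq m$. We call $X\in\St_0$ \emph{$(r,n,m)$-good} if the following hold for all $x\in X$.
\begin{itemize}
\item[(G1)] $\Hol_n(x)\cap\Hol(x)B_{2r}\subseteq\Hol(x)$.
\item[(G2)] Each $m$-hole of $x$ is a hole of some point of $P_n(x)$.
\item[(G3)] $x\in\{0,\dots,m\}^G$, and $\Hol(x)$ contains no subgroup with more than $m$ elements.
\end{itemize}
These conditions are Borel, as in \S\ref{sec-borel}, and they persist when $m$ increases. Condition (G2) is needed because an $m$-hole need not be a hole of any point in the same $m$-part.

For given $X\in\St_0$ and $r$, condition (G1) holds for all large $n$. Once $n$ is fixed, (G2) and (G3) hold for all large $m$. For (G3) this follows from (S2). For (G2), note that the clopen sets $\{x:1\in\Hol_m(x)\}$ decrease to $\{x:1\in\Hol(x)\}$. By compactness, they eventually lie in the union of the $n$-parts that meet this set. The other coordinates follow by translation.

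An \emph{$m$-move} is a conjugacy of radius at most $r$ between two $(r,n,m)$-good subshifts, for some $r,n\leq m$. An \emph{$m$-chain} is a composition of finitely many $m$-moves, possibly none. Different moves in a chain may have different values of $r$ and $n$.

We first show that a move preserves the set of points at which a given coordinate is a hole.

\begin{lemma}\label{lem-move}
Let $\pi:Y\to Y'$ be a conjugacy of radius at most $r$ between $(r,n,m)$-good subshifts. Let $y\in Y$, $h\in\Hol_m(y)$ and $g\in\Hol_m(\pi y)$, with $d(g,h)\leq r$. Then for every $x\in P_n(y)$,
\[
h\in\Hol(x)\iff g\in\Hol(\pi x).
\]
\end{lemma}

\begin{proof}
For $a\in G$, put
\[
M(a)=\{x\in P_n(y):a\in\Hol(x)\},\qquad M'(a)=\{x\in P_n(y):a\in\Hol(\pi x)\}.
\]
Suppose that $M(a)$ and $M(b)$ are non-empty and $d(a,b)\leq 2r$. Then $a$ and $b$ are $n$-holes of every point of $P_n(y)$. By (G1), a point of $P_n(y)$ with a hole at one of them has a hole at the other. So $M(a)=M(b)$. Since $\pi[P_n(y)]=P_n(\pi y)$, the same is true for $M'$.

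By (G2), the sets $M(h)$ and $M'(g)$ are non-empty. Lemma \ref{lem-holes}, applied to $\pi$ and to $\pi^{-1}$, gives
\[
M'(g)\subseteq\bigcup_{a\in gB_r}M(a),\qquad M(h)\subseteq\bigcup_{a\in hB_r}M'(a).
\]
By the previous paragraph, every non-empty term of the first union equals $M(h)$, and every non-empty term of the second equals $M'(g)$. Hence $M(h)=M'(g)$.
\end{proof}

The radius of an $m$-chain may be arbitrarily large. The next lemma says that, on an $m$-part, each output symbol nevertheless depends on only boundedly many input symbols.

Let $\Gr_m$ be the Borel graph on $\St_0$ in which two distinct subshifts are adjacent if there is an $m$-move between them. By the remarks above, $\Gr_m\subseteq\Gr_{m+1}$, and any two distinct conjugate members of $\St_0$ are adjacent in some $\Gr_m$.

\begin{lemma}\label{lem-chain}
Each component of $\Gr_m$ with more than one vertex contains a subshift $X$ with the following property. For each $m$-part $W$ of $X$, there is an $N_m$-invariant family $\mathcal{D}$ of pairwise disjoint non-empty subsets of $G$, each with at most $m[G:N_m]$ elements. Moreover, to each $m$-chain $\Phi$ with domain $X$ and each $g\in\Hol_m(\Phi[W])$ one can assign $D(\Phi,g)\in\mathcal{D}$ so that:
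\begin{itemize}
\item[a.] for $w\in W$, the symbol $\Phi(w)(g)$ depends only on $w|_{D(\Phi,g)}$;
\item[b.] if $\Psi=\pi\circ\Phi$ for an $m$-move $\pi$ and $g\in\Hol_m(\Psi[W])$, then $D(\Psi,g)=D(\Phi,h)$ for some $h\in gB_m\cap\Hol_m(\Phi[W])$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k\leq m$ be the largest number such that some member of the component is $(r,k,m)$-good for some $r$, and let $X$ be such a member. Fix an $m$-part $W$ of $X$, and let $V$ be the $k$-part containing it. For an $m$-chain $\Phi$ with domain $X$ and $g\in G$, define the \emph{label}
\[
L(\Phi,g)=\{x\in V:g\in\Hol(\Phi x)\}.
\]
Write $L(g)$ when $\Phi$ is the identity. Partition $\{g:L(g)\neq\emptyset\}$ according to the value of $L(g)$, and let $\mathcal{D}$ be the set of classes. Since $L(ag)=aL(g)$ for $a\in N_k$, the family $\mathcal{D}$ is invariant under $N_k$, and hence under $N_m$.

To bound the size of $D\in\mathcal{D}$, let $g\in D$. Then $D\cap N_kg=Sg$, where $S$ is the subgroup $\{a\in N_k:aL(g)=L(g)\}$. Any $x\in L(g)$ has holes at all elements of $D$, so $g^{-1}Sg\subseteq\Hol(g^{-1}x)$. By (G3), $|S|\leq m$. Thus $D$ meets each coset of $N_k$ in at most $m$ elements, and $|D|\leq m[G:N_m]$.

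Now let $\Psi=\pi\circ\Phi$, where $\pi$ has radius at most $r$ and its domain and range are $(r,n,m)$-good. By the choice of $k$ we have $n\leq k$. So for $w\in W$,
\[
\Phi[V]=P_k(\Phi w)\subseteq P_n(\Phi w).
\]
Lemma \ref{lem-move} therefore gives
\begin{equation}\label{eq-label}
L(\Psi,g)=L(\Phi,h)\quad\text{whenever } g\in\Hol_m(\Psi[W]) \text{ and } h\in gB_r\cap\Hol_m(\Phi[W]).
\end{equation}

For $g\in\Hol_m(\Phi[W])$, set $D(\Phi,g)=\{a\in G:L(a)=L(\Phi,g)\}$. We show by induction on the length of the chain that this set belongs to $\mathcal{D}$ and satisfies (a). If $\Phi$ is the identity, then $L(g)\neq\emptyset$ by (G2) for $X$, and $g\in D(\Phi,g)$. So both assertions hold.

For the inductive step, let $\Psi=\pi\circ\Phi$ as above and let $g\in\Hol_m(\Psi[W])$. The symbol $\Psi(w)(g)$ is a function of the symbols $\Phi(w)(h)$ with $h\in gB_r$. Those with $h\notin\Hol_m(\Phi[W])$ are constant on $W$. As $\Psi(w)(g)$ is not constant on $W$, at least one $h\in gB_r$ belongs to $\Hol_m(\Phi[W])$. By \eqref{eq-label}, $D(\Phi,h)=D(\Psi,g)$ for every such $h$. This completes the induction and also proves (b).
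\end{proof}

\section{Proofs of the main results}

By Lemma \ref{lem-recode}, it is enough to prove the upper bounds on $\St_0$. There, conjugacy is the increasing union of the connectedness relations $R_m$ of the graphs $\Gr_m$.

For the next two propositions, fix $m$ and a transversal $T$ for $N_m$ in $G$. If $\Phi:X\to Y$ is a conjugacy and $W$ is an $m$-part of $X$, then
\begin{equation}\label{eq-tracks}
\Phi(w)(at)=\Phi(a^{-1}w)(t)\qquad(w\in W,\ a\in N_m,\ t\in T).
\end{equation}
So the $|T|$ functions $w\mapsto\Phi(w)(t)$ on $W$ determine $\Phi[W]$, and hence $Y=G\cdot\Phi[W]$.

\begin{proposition}\label{prop-growth}
There is a constant $C$ such that every ball of radius $\ell$ in $\Gr_m$ has at most $(C|B_{m\ell}|)^{|T|}$ elements.
\end{proposition}

\begin{proof}
Let $A=\{0,\dots,m\}$, and let $C$ be the number of functions from $A^{m|T|}$ to $A$. Let $Y_0$ be a vertex, which we may assume is not isolated. Take $X$, $W$ and $\mathcal{D}$ from Lemma \ref{lem-chain} for its component, and fix an $m$-chain $\Phi_0:X\to Y_0$.

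Each $Y$ within distance $\ell$ of $Y_0$ is the range of a chain $\Psi$ consisting of $\Phi_0$ followed by at most $\ell$ moves. Let $t\in T$. By Lemma \ref{lem-chain}, the function $w\mapsto\Psi(w)(t)$ on $W$ is either constant or depends only on $w|_{D(\Phi_0,h)}$ for some $h\in tB_{m\ell}\cap\Hol_m(\Phi_0[W])$. There are at most $C|B_{m\ell}|$ such functions, and $Y$ is determined by choosing one for each $t$.
\end{proof}

\begin{proposition}\label{prop-orbit}
There are a Borel action of the group $N_m^T$ on $K(\N^G)$ and a Borel injection $p:\St_0\to K(\N^G)$ which maps each $R_m$-class into finitely many orbits.
\end{proposition}

\begin{proof}
For $b=(b_t)_{t\in T}\in N_m^T$ and $x\in\N^G$, define
\[
(b*x)(at)=x(ab_tt)\qquad(a\in N_m,\ t\in T).
\]
This is an action by homeomorphisms, so it induces a Borel action on $K(\N^G)$. Choose a point $y\in Y$ in a Borel way and let $p(Y)=P_m(y)$. Then $p$ is Borel, and it is injective because $Y=G\cdot p(Y)$.

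Consider a component with more than one vertex, and take $X$ from Lemma \ref{lem-chain}. For each $Y$ in the component, $p(Y)=\Phi[W]$ for some $m$-chain $\Phi$ and one of the finitely many $m$-parts $W$ of $X$. So we may fix $W$ and its family $\mathcal{D}$.

Let $\mathcal{F}$ be the set of functions $W\to\{0,\dots,m\}$ that are constant or depend only on $w|_D$ for some $D\in\mathcal{D}$ meeting $T$. This set is finite. For $f=(f_t)\in\mathcal{F}^T$, define a continuous map $\Theta_f:W\to\N^G$ by $\Theta_f(w)(at)=f_t(a^{-1}w)$.

Every member of $\mathcal{D}$ is an $N_m$-translate of one that meets $T$. So by Lemma \ref{lem-chain}(a), for each chain $\Phi$ there are $f\in\mathcal{F}^T$ and $b\in N_m^T$ with $\Phi(w)(t)=f_t(b_t^{-1}w)$ for all $w\in W$ and $t\in T$. By \eqref{eq-tracks},
\[
\Phi(w)(at)=f_t\bigl((ab_t)^{-1}w\bigr)=\bigl(b*\Theta_f(w)\bigr)(at).
\]
Thus $\Phi[W]$ lies in the orbit of one of the finitely many sets $\Theta_f[W]$.
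\end{proof}

The lower bounds are adaptations of the constructions of Thomas \cite{Th} and of Sabok and Tsankov \cite{ST}. In particular, the use of the right shift is taken from \cite{ST}. We include a proof because we need the examples to have separated holes.

\begin{proposition}\label{prop-lower}
Let $G$ be infinite, finitely generated and residually finite. Then conjugacy of Toeplitz $G$-subshifts with separated holes is not smooth. If it is measure-hyperfinite, then $G$ is amenable.
\end{proposition}

\begin{proof}
Let $\Delta$ be the normal subgroup of elements whose centralizer has finite index. Its finitely generated subgroups are virtually abelian, so it is amenable. An element outside $\Delta$ centralizes no $N_n$. By residual finiteness, we can therefore choose a strictly decreasing subsequence $G=M_0>M_1>\cdots$ of $(N_n)$ such that each $g\notin\Delta$ acts non-trivially by conjugation on $M_i/M_{i+1}$ for all large $i$.

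Let $K=\varprojlim G/M_i$, and let $Q$ be the disjoint union of the sets $(M_i/M_{i+1})\setminus\{1\}$. The closures of the cosets in $Q$ partition $K\setminus\{1\}$ into clopen sets. So each $z\in2^Q$ defines a continuous function $f_z:K\setminus\{1\}\to\{0,1\}$. Let $Z$ be the set of $z$ that take both values infinitely often; equivalently, $f_z$ has no limit at $1$. This set is conull for the uniform product measure $\mu$.

For $z\in Z$ and $k\in K\setminus G$, put $x_{z,k}(g)=f_z(k^{-1}g)$. This is a Toeplitz configuration which depends continuously and equivariantly on $k$. So its orbit closure $X_z$ is independent of $k$. It is constant on all cosets of $M_i$ but one, and hence $X_z$ has separated holes. The map $z\mapsto X_z$ is Borel.

Suppose that $x$ is the limit both of $x_{z,k_j}$ and of $x_{z',k'_j}$, where $k_j\to k$ and $k_j'\to k'$ in $K$. Then $f_z(k^{-1}y)=f_{z'}(k'^{-1}y)$ for $y\in G\setminus\{k,k'\}$, and by continuity for all $y\in K\setminus\{k,k'\}$. The left side has no limit at $k$, so $k=k'$, and then $z=z'$. This shows that $z\mapsto X_z$ is injective. It also shows that $x_{z,k}\mapsto k$ extends to a continuous equivariant map $\kappa:X_z\to K$.

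If $z$ and $z'$ differ in finitely many places, then $f_z+f_{z'}$ (modulo $2$) extends to a continuous function $e$ on $K$. Adding $g\mapsto e(\kappa(x)^{-1}g)$ to $x$ defines a conjugacy $X_z\to X_{z'}$. Since eventual equality is not smooth on the conull set $Z$, the first assertion follows.

The group $G$ acts on $Q$ by conjugation, and so on $Z$, preserving $\mu$, with $f_{c\cdot z}(y)=f_z(c^{-1}yc)$. We have $x_{c\cdot z,k}(g)=x_{z,kc}(gc)$. So the right shift by $c$ is a conjugacy $X_z\to X_{c\cdot z}$. Each $c\notin\Delta$ moves infinitely many elements of $Q$, so almost every stabilizer is contained in $\Delta$.

Assume that conjugacy is measure-hyperfinite. Then, on an invariant conull set with stabilizers in $\Delta$, the orbit relation of $G$ is an increasing union of finite Borel equivalence relations $F_j$. Let $\nu_j^z$ be the image of the uniform measure on $[z]_{F_j}$ under the well-defined map $c^{-1}\cdot z\mapsto c\Delta$, and put $\nu_j=\int\nu_j^z\,d\mu(z)$. If $(g\cdot z,z)\in F_j$, then $\nu_j^{g\cdot z}=g\nu_j^z$. Hence
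\[
\|g\nu_j-\nu_j\|_1\leq2\mu\{z:(g\cdot z,z)\notin F_j\}\longrightarrow0
\]
for every $g\in G$. So $G/\Delta$ is amenable, and therefore $G$ is amenable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The group $G$ has polynomial growth. By Proposition \ref{prop-growth} and Theorem \ref{thm-growth}, conjugacy on $\St_0$ is hyperfinite. By Lemma \ref{lem-recode}, so is conjugacy on $\St$. Since $G$ is residually finite, Propositions \ref{prop-lower} and \ref{prop-classes}(a) show that it is not smooth. It is therefore Borel bireducible with $E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-amenable}]
Suppose that $G$ is amenable. Then each group $N_m^T$ is amenable. The intersection of $R_m$ with the pullback under $p$ of the orbit relation in Proposition \ref{prop-orbit} is therefore measure-hyperfinite. Each $R_m$-class contains only finitely many classes of this intersection, so $R_m$ is measure-hyperfinite. Hence so is $\bigcup_mR_m$, and (b) follows from Lemma \ref{lem-recode}.

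Proposition \ref{prop-classes}(a) shows that (b) implies (c), and Proposition \ref{prop-lower} shows that (c) implies (a).
\end{proof}

\section{Concluding remarks}

Theorem A of \cite{GMRS} allows graphs of growth $\exp(O(\ell^{0.15}))$. By Proposition \ref{prop-growth}, conjugacy on $\St$ is therefore hyperfinite for every group of at most this growth. If $G$ is polycyclic, then all Borel actions of $N_m^T$ are hyperfinite \cite{CJMST}. Proposition \ref{prop-orbit} then shows that conjugacy on $\St$ is an increasing union of hyperfinite relations. We have not removed the null sets from Theorem \ref{thm-amenable} in general.

Over $\Z$, the only hypothesis in Theorem \ref{thm-main} is (S1). Without it, two nearby coordinates can have labels that overlap without being equal. A block code may then produce a new label from them, and our argument gives no bound on the number of labels produced along a chain. This can already happen when every point has at most two holes, if the distance between the two is unbounded. The following case of the question of Sabok and Tsankov thus seems a natural next step.

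\begin{question}
Is topological conjugacy hyperfinite on the Toeplitz $\Z$-subshifts in which every point has finitely many holes?
\end{question}

\end{document}
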